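\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{reslem}{Resultants}
\newtheorem*{bezlem}{B\'ezout's bound}
\newtheorem*{projlem}{Projection lemma}
\newtheorem*{parlem}{Parabola lemma}

\theoremstyle{definition}
\newtheorem*{defx}{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{ntt}{Notation}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\Kbar}{\overline{K}}

\begin{document}

\title[Bases below the Erd\H{o}s--Tetali threshold]{Additive bases of $\F_q[t]$ far below the Erd\H{o}s--Tetali threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

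\begin{abstract}
 Given $\A\subseteq\F_q[t]$, let $r_{\A}(f)$ count the ways of writing $f$ as a sum of two elements of $\A$. For every odd $q$, we construct a set $\A$ such that each $f\neq0$ is a sum of two elements of degree at most $\deg f$, and
 \[ r_{\A}(f)\leq(\log|f|)^{o(1)},\qquad\text{where } |f|=q^{\deg f}. \]
 Random bases give $\log|f|$. Thus the polynomial analogue of Erd\H{o}s's logarithmic strengthening of the Erd\H{o}s--Tur\'an conjecture is false, and remains false for any positive power of the logarithm. Membership in $\A$ can be decided in polynomial time.

 The proof is algebraic. An appendix shows that for even $q$ the logarithm is necessary.
\end{abstract}
\maketitle

\section{Introduction}
 For a set $\A$ in an abelian semigroup, write $r_{\A}(n)$ for the number of ordered pairs $(a,a')\in\A^2$ with $a+a'=n$. How small can this function be if it is never zero? In $\N$, Erd\H{o}s and Tur\'an \cite{erdtur41} conjectured that it must be unbounded. Erd\H{o}s \cite{erdo56} showed that a suitable random set has $r_{\A}(n)\asymp\log n$, and asked whether every basis satisfies
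 \begin{equation}
  \limsup_{n\to\infty}\frac{r_{\A}(n)}{\log n}>0. \label{logconj}
 \end{equation}
 Erd\H{o}s and Tetali \cite{erdtet90} carried the construction over to bases of every order, and T\'afula \cite{taf19,taf26} realized a wide range of growth rates above $\log n$. All of these results stop at the logarithm, because below it a random set misses infinitely many integers. This is the evidence offered for \eqref{logconj} in \cite{taf26}.

 We study the question in $\F_q[t]$, with $|f|=q^{\deg f}$ in the role of $n$. In $\N$ a summand is never larger than the sum. That restriction has to be kept: if arbitrarily large summands may cancel, then there are bases with bounded representation function in most infinite abelian groups (Haddad \& Helou \cite{hadhel04}, Konyagin \& Lev \cite{konlev10}). So we say that $\A\subseteq\F_q[t]$ is a \emph{basis} when every $f\neq0$ can be written as
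 \[ f=a+a',\qquad a,a'\in\A,\qquad \deg a,\ \deg a'\leq\deg f. \]
 Kuo and Yamagishi \cite{kuoyam16} proved the analogue of Erd\H{o}s's theorem, with $\asymp\deg f\asymp\log|f|$ representations of this kind. We show that the true answer is smaller than every power of the logarithm, even when $r_{\A}$ counts all pairs, whatever their degrees.

 \begin{mainthm}
  Let $q$ be an odd prime power. There are a basis $\A\subseteq\F_q[t]$ and a constant $C=C(q)$ such that, for every $f$ of degree $d\geq3$,
  \[ 1\leq r_{\A}(f)\leq d^{\,C/\log\log d}. \]
  Furthermore, there is a deterministic algorithm that decides whether $a\in\A$ in time polynomial in $\deg a$.
 \end{mainthm}

 The hypothesis on $q$ cannot be dropped: for even $q$ the analogue of \eqref{logconj} is true (Theorem \ref{even}). We stress that the Main Theorem does not give a bounded representation function, and that we prove nothing about bases of $\N$; see Section \ref{sec6}.

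 The starting point is Ruzsa's observation \cite{ruz90} that three parabolas form a basis of the plane over a finite field, with boundedly many representations. A product of $L$ such bases has $e^{O(L)}$ representations. Jain, Pham, Sawhney and Zakharov \cite{jpsz} used a product of this kind to give an explicit basis of $\N$ with $r_{\A}(n)\leq n^{O(1/\log\log n)}$. In their construction a factor, once introduced, is kept forever, so $L$ is nearly as large as the number of digits. We keep $L=o(\log d)$ by repeatedly rebuilding the factors over larger fields. The difficulty is that elements built before and after a change can still be added to each other, and all those sums must be controlled. There are three steps:

 \begin{enumerate}[I.]
  \item Divide the coefficients of a polynomial of degree $d$ into $o(\log d)$ blocks, each carrying three parabolas, in such a way that different blocks are rebuilt at well separated degrees; \label{stepI}

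  \item Twist the parabolas by linear maps, so that wherever two divisions disagree, the equation $a+a'=f$ becomes a finite system of few quadratic equations over a large field; \label{stepII}

  \item Solve $a+a'=f$ block by block, and count the solutions with B\'ezout's theorem. \label{stepIII}
 \end{enumerate}

 The schedule in Step \ref{stepI} is in the spirit of the rebuilding of data structures in blocks of geometrically increasing size (cf. Bentley \& Saxe \cite{bensax80}).

 \begin{ntt}
  The symbols $O,o,\ll,\asymp$ have their usual meaning. Implied constants are absolute in Sections \ref{sec3} and \ref{sec4}, and may depend on $q$ afterwards. Intervals are intervals of integers. If $x=(x_n)$ is a vector and $J$ is a set of indices, then $x_J$ is the restriction of $x$ to $J$. Except in the appendix, $q$ is odd.
 \end{ntt}

\section{Preliminaries}\label{sec2}
 The tools collected here are standard, and are left unnumbered.

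\subsection{Systems of quadrics}
 Let $K$ be a finite field of odd order. A map $H:Z\to Z'$ between finite-dimensional $K$-spaces is \emph{$K$-quadratic} if its coordinates are quadratic forms. It is \emph{base-point free} if these forms have no common zero in $Z\otimes_K\Kbar$ other than $0$. For the next two facts see \cite[Chapter 3]{clo05} and \cite[Chapter IX]{lang02}.

 \begin{reslem}
  There is a polynomial $\mathrm{Res}$ of degree $N2^{N-1}$, with integer coefficients, in the coefficients of $N$ quadratic forms in $N$ variables, which is nonzero exactly when the forms are base-point free.
 \end{reslem}

 \begin{bezlem}
  If $H:K^N\to K^N$ is quadratic and base-point free, and $\ell:K^N\to K^N$ is affine, then $H(x)+\ell(x)=0$ has at most $2^N$ solutions.
 \end{bezlem}

 We shall use two remarks. First, if $K_0\subseteq K$, then a base-point free $K$-quadratic map is also base-point free as a $K_0$-quadratic map. Indeed, over $\Kbar$ the latter is the direct sum of the Galois conjugates of the former. Second, if $F/K$ is a finite extension and $\mu\in F^{\times}$, then $x\mapsto x^2/\mu$ is base-point free on $F$, since $F\otimes_K\Kbar$ has no nilpotents.

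 \begin{projlem}
  Let $F/K$ be a finite extension, and let $Z\subseteq F$ be a $K$-subspace of dimension $\alpha$, where $\alpha2^{\alpha-1}<|K|$. There is a $K$-linear map $\lambda:F\to K^{\alpha}$ such that $x\mapsto\lambda(x^2)$ is base-point free on $Z$.
 \end{projlem}
 \begin{proof}
  The coordinates of $x^2$ have no common zero on the projective space of $Z\otimes\Kbar$, which has dimension $\alpha-1$. Choose $\alpha$ linear combinations of them over $\Kbar$ in turn, each not vanishing identically on any component of the zero set of the previous ones. The dimension drops each time, so no common zero remains. Hence the resultant of $\lambda(x^2)$ is a nonzero polynomial in the entries of $\lambda$. Its degree is less than $|K|$, so it is nonzero at some $K$-point.
 \end{proof}

\subsection{Parabolas}
 The following is a form of Ruzsa's construction \cite{ruz90}.

 \begin{parlem}
  Every finite field $F$ of odd order at least $9$ contains a set $M$ of three nonzero elements such that, for all $s,c\in F$, the equation
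  \[ \frac{x^2}{\mu}+\frac{(s-x)^2}{\mu'}=c \]
  has at most two solutions $x$ for all $\mu,\mu'\in M$, and has a solution for some $\mu,\mu'\in M$.
 \end{parlem}
 \begin{proof}
  Choose a nonsquare $\nu\neq-1$ such that $z:=(1-\nu)/(1+\nu)\neq\pm2$. At most three values of $\nu$ are excluded, and there are at least four nonsquares. Then $1-z^2=4\nu/(1+\nu)^2$ is a nonsquare. Take $M=\{1,1+z,1-z\}$. No two elements of $M$, equal or not, add to zero, so the equation is always a genuine quadratic. When $\mu+\mu'=2$ it reads
  \[ \frac{2}{\mu\mu'}\Big(x-\frac{\mu s}{2}\Big)^2=c-\frac{s^2}{2}. \]
  The pairs $(1,1)$ and $(1+z,1-z)$ give a square and a nonsquare value of $\mu\mu'$, so one of them gives a solution.
 \end{proof}

\section{The blocks (Step \ref{stepI})}\label{sec3}
 We identify the polynomial $\sum_{n\geq0}(x_nt^{2n}+y_nt^{2n+1})$ with the pair of vectors $(x,y)$, and call $n$ a \emph{position}. Let $u_0$ be a large integer, to be fixed below, and for $i\geq0$ put
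 \[ \rho_i:=2\lceil i^{1/20}\rceil+100,\qquad u_{i+1}:=\rho_iu_i,\qquad K_i:=\F_{q^{u_i}}. \]
 Thus $K_0\subseteq K_1\subseteq\cdots$, every $\rho_i$ is even, and $\rho_{i+1}\asymp\rho_i$.

 Identify $\F_q^{u_0}$ with $K_0$, and then, inductively, identify $\F_q^{u_{i+1}}=K_i^{\rho_i}$ with $K_{i+1}$ by a $K_i$-linear map. An \emph{$i$-unit} is an interval $[mu_i,(m+1)u_i)$. If $J$ is a finite union of $i$-units, then $\F_q^J$ is now a $K_i$-space with one coordinate for each unit. These structures are compatible for different $i$.

 For $k\geq0$ and $i\geq1$, define
 \[ b_i(k):=\max\Big\{0,\ u_i\Big\lfloor\frac{k}{u_i}-\frac12\Big\rfloor\Big\},\qquad I_i(k):=[\,b_{i+1}(k),\ b_i(k)\,). \]
 We have
 \begin{equation}
  k-\tfrac32u_i<b_i(k)\leq\max\{0,\ k-\tfrac12u_i\}. \label{bi}
 \end{equation}
 So $b_i(k)$ is nonincreasing in $i$, and the intervals $I_i(k)$ partition $[0,b_1(k))$, with the highest index on the left. When $I_i(k)$ is nonempty we call it the \emph{block of level $i$ at time $k$}. It is a union of at most $2\rho_i$ $i$-units. The shift by $\frac12$ in the definition of $b_i$ keeps the boundaries from moving together.

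 \begin{lem}\label{stagger}
  If $0\leq k-j<u_m/2$, then $b_i(j)\neq b_i(k)$ for at most one $i\geq m$.
 \end{lem}
 \begin{proof}
  The function $b_i$ jumps only at times congruent to $u_i/2$ modulo $u_i$. For $i'>i$, such times for $b_{i'}$ are multiples of $u_i$, as $\rho_i$ is even. So jumps of $b_i$ and $b_{i'}$ are at least $u_i/2$ apart.
 \end{proof}

 For each block $I=I_i(k)$, identify the $K_i$-space $\F_q^I$ with an extension field of $K_i$, and choose in it a set $M$ as in the Parabola lemma. Both choices depend only on $i$ and $|I|$. We also attach to $I$ two $K_{i-1}$-linear maps
 \[ \Lambda_{i,k}:\F_q^{I}\to\F_q^{I},\qquad \Gamma_{i,k}:\F_q^{I^{+}}\to\F_q^{I},\qquad\text{where } I^{+}:=I_{i+1}(k). \]
 They will be chosen in Section \ref{sec4}. We require that $\Lambda_{i,k}$ depend only on the \emph{type} of the block,
 \[ (i,\ |I|,\ \min I\bmod u_{i+2}), \]
 and that $\Gamma_{i,k}$ depend only on the type and on $|I^{+}|$. There are $\rho_i^{O(1)}$ such maps at level $i$.

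 \begin{defx}[The sets $\C_k$]
  Let $\C_k$ be the set of $(x,y)$ supported on the positions $[0,k)$ such that, for every block $I=I_i(k)$, there is $\mu_i\in M$ with
  \begin{equation}
   y_I=\Lambda_{i,k}\big(x_I^2/\mu_i\big)+\Gamma_{i,k}\big(x_{I^{+}}^2\big). \label{curve}
  \end{equation}
  Each square is taken in the field of its own block, and the last term is zero if $I^{+}$ is empty. No condition is imposed on the positions in $[b_1(k),k)$.
 \end{defx}

 \begin{lem}\label{cover}
  Suppose that all the maps $\Lambda_{i,k}$ are invertible. Then for every $f$ and $k$ there are $a,a'\in\C_k$ such that $a+a'$ agrees with $f$ on the positions $[0,b_1(k))$.
 \end{lem}
 \begin{proof}
  Choose $a$ and $a'$ one block at a time, from left to right. When we reach $I$, the terms involving $\Gamma_{i,k}$ are already known. After moving them to the other side and applying $\Lambda_{i,k}^{-1}$, what is required on $I$ is an instance of the equation in the Parabola lemma.
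 \end{proof}

\section{The fundamental lemma (Step \ref{stepII})}\label{sec4}
 Consider $a\in\C_k$ and $a'\in\C_j$ with $j<k$. Their blocks can disagree in two ways. An isolated boundary may have moved between the times $j$ and $k$. Also, the blocks of size comparable with $k-j$, and all smaller ones, have been rebuilt many times. The next definition covers both situations.

 \begin{defx}[Configurations]
  A \emph{configuration of level $i\geq1$} consists of times $j<k$, an index $n\in\{i+1,i+2,i+3\}$, and a choice of the constants $\mu_m$ for the blocks of levels $i\leq m<n$ at each of the two times. We require that
  \[ b_n(j)=b_n(k),\qquad b_m(j)\neq b_m(k)\quad\text{for } i<m<n, \]
  and that one of the following holds:
  \begin{enumerate}[(a)]
   \item $n=i+2$ and $b_i(j)=b_i(k)$;
   \item $10u_i\leq k-j<10u_{i+1}$.
  \end{enumerate}
 \end{defx}

 Given a configuration, put $\beta:=b_n(k)$ and $e:=b_i(j)$. We define a set $U$ of positions, which will index the unknowns, and a set $J$, which will index the equations. In case (a), let $U=J=[\beta,e)$. In case (b), let
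 \begin{equation}
  U:=[\beta,\ e+2u_i),\qquad J:=[\beta,\ e)\cup[e+2u_i,\ e+4u_i). \label{UJ}
 \end{equation}
 The two units omitted from $J$ contain all the small blocks of $a'$, which we shall simply ignore. The two units that replace them lie beyond the support of $a'$. In both cases $|U|=|J|$, and by \eqref{bi} both sets lie in $[\beta,b_i(k))$.

 Let $x\in\F_q^U$, extended by zero. Let $P(x)$ be the vector on $[\beta,b_i(k))$ given on each block at time $k$ by the right side of \eqref{curve}. Define $P'(x)$ on $[\beta,e)$ in the same way from the blocks at time $j$, and extend it by zero. The \emph{leading system} of the configuration is
 \[ H:\F_q^U\to\F_q^J,\qquad H(x):=\big(P(x)+P'(x)\big)_J. \]
 Only levels at least $i$ occur, so $H$ is $K_{i-1}$-quadratic. It consists of $N$ forms in $N$ variables, where
 \begin{equation}
  N=|U|/u_{i-1}\leq2u_{i+3}/u_{i-1}\ll\rho_i^4. \label{Nbound}
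 \end{equation}

 \begin{lem}\label{one}
  Let $u_0$ be large. For each configuration there is a choice of the maps $\Lambda,\Gamma$ that makes its leading system base-point free.
 \end{lem}
 \begin{proof}
  We first check that $P$ and $P'$ involve different maps. In both cases $k-j<10u_{i+1}$; in case (a) this follows from \eqref{bi}. For $i\leq m<n$, at least one of the boundaries $b_m,b_{m+1}$ differs at the two times, and
  \[ 0\leq b_{m+1}(k)-b_{m+1}(j)\leq10u_{i+1}+\tfrac32u_{m+1}<u_{m+2}. \]
  So the blocks of level $m$ at the two times, when both exist, have different types. We may therefore take all the maps in $P'$ to be zero, and choose those in $P$ freely.

  In case (a), take each $\Lambda$ in $P$ to be the identity and each $\Gamma$ to be zero. Then $H$ is a direct sum of maps $x_I\mapsto x_I^2/\mu$, and is base-point free.

  In case (b), by \eqref{bi} we have $b_{i+2}(k)\leq e$. So a block of level $i+2$, if one occurs in $P$, lies in $U\cap J$. On it we again take $\Lambda$ to be the identity. We set every $\Gamma$ to zero except $\Gamma_{i,k}$.

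  There remain $I:=I_i(k)$ and $I':=I_{i+1}(k)\cap[\beta,\infty)$. The latter is either empty or a whole block. Let $\alpha,\alpha',\gamma,\gamma'$ be the numbers of $i$-units in
  \[ U\cap I',\qquad J\cap I',\qquad U\cap I,\qquad J\cap I, \]
  respectively. The set $J$ arises from $U$ by moving two units to the right, and $I'$ lies to the left of $I$. Hence
  \[ \alpha'\leq\alpha,\qquad \gamma'=\gamma+(\alpha-\alpha'). \]
  We have $\alpha,\gamma\ll\rho_i^2$ and $|K_i|\geq3^{100^iu_0}$, so the Projection lemma applies over $K_i$. It gives $\alpha$ linear forms in $x_{I'}^2$ that are base-point free on $\F_q^{U\cap I'}$, and $\gamma$ linear forms in $x_I^2$ that are base-point free on $\F_q^{U\cap I}$.

  Choose $\Lambda_{i+1,k}$ so as to place $\alpha'$ of the first forms in the units of $J\cap I'$. Choose $\Gamma_{i,k}$ so as to place the other $\alpha-\alpha'$ in units of $J\cap I$. Choose $\Lambda_{i,k}$ so as to place the $\gamma$ forms in the remaining units of $J\cap I$. The factors $1/\mu$ are absorbed in these maps. All three maps are $K_i$-linear, so they are allowed. The resulting system is base-point free over $K_i$, and hence over $K_{i-1}$.
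 \end{proof}

 \begin{lem}[Fundamental lemma]\label{fund}
  Let $u_0$ be large. The maps can be chosen so that every $\Lambda_{i,k}$ is invertible and the leading system of every configuration is base-point free.
 \end{lem}
 \begin{proof}
  Describe each map of level $m$ by its coordinates over the field $K_{m^*}$, where $m^*:=\max\{m-3,0\}$, and regard these coordinates as variables. A configuration of level $i$ involves only levels $m\in\{i,i+1,i+2\}$, and for these $K_{m^*}\subseteq K_{i-1}$. The coefficients of its leading system $H$ are therefore linear forms in the variables, with coefficients in $K_{i-1}$. So $\mathrm{Res}(H)$ is a polynomial in the variables. It is nonzero by Lemma \ref{one}, and has degree at most $\exp(O(\rho_i^4))$ by \eqref{Nbound}.

  This polynomial depends only on the case, the index $n$, the constants $\mu_m$, and the boundaries $b_m(j),b_m(k)$ with $i\leq m\leq n$. It does not change when these boundaries are all translated by one multiple of $u_{i+4}$. The boundaries are multiples of $u_i$ lying in an interval of length $2u_{i+3}$. Hence only $\rho_i^{O(1)}$ different polynomials arise at level $i$. We add to them the determinants of the maps $\Lambda$ of level $i$, which are nonzero polynomials of degree $O(\rho_i^2)$.

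  Now give values to the variables one at a time, in order of increasing level, keeping every polynomial nonzero. A nonzero polynomial of degree $D$ vanishes identically for at most $D$ values of a given variable. A variable of level $m$ occurs only in polynomials of levels $m-2$, $m-1$ and $m$, so at most $\exp(O(\rho_m^4))$ values are forbidden. The number of available values is
  \[ |K_{m^*}|\geq3^{100^{m^*}u_0}, \]
  which is larger for every $m$ once $u_0$ is large. Each polynomial involves finitely many variables, so it ends as a nonzero constant.
 \end{proof}

 From now on $u_0$ and the maps are fixed as in Lemma \ref{fund}.

\section{Counting representations (Step \ref{stepIII})}\label{sec5}

\subsection{Lemmas}
 Let $L=L(k)$ be the least positive integer with $u_{L+1}>k$. Every block at a time $j\leq k$ has level at most $L$. Since $u_L\geq((L-1)!)^{1/20}$, for large $k$ we have
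 \begin{equation}
  L\ll\frac{\log k}{\log\log k}. \label{Lbound}
 \end{equation}

 \begin{prop}\label{count}
  For every $f$ and $k$, the number of pairs $(a,a')$ with
  \[ a\in\C_k,\qquad a'\in\bigcup_{j\leq k}\C_j,\qquad a+a'=f \]
  is at most $e^{O(L)}$.
 \end{prop}
 \begin{proof}
  Write $a=(x,y)$, $a'=(x',y')$ and $f=(s,c)$, and let $a'\in\C_j$. Say that $j$ has \emph{class} $i\geq1$ if $10u_i\leq k-j<10u_{i+1}$, and class $0$ if $k-j<10u_1$. The class is at most $L$, and we fix it.

  If $i=0$, we fix $j$, in $O(1)$ ways. If $i\geq1$, we fix only the sequence $(b_m(j))_{m\geq i}$. It can change only when $j$ reaches a multiple of $u_i/2$, so there are $O(\rho_i)$ possibilities. We also fix the constants $\mu_m$ in \eqref{curve} for all blocks of level at least $i$, for both $a$ and $a'$, in at most $9^L$ ways. It remains to bound the number of pairs with these data.

  Since $k-j<10u_{i+1}<u_{i+2}/2$, Lemma \ref{stagger} shows that $b_m(j)\neq b_m(k)$ for at most one $m\geq i+2$. Let $n$ be the least index with $n\geq i+1$ and $b_n(j)=b_n(k)$. Then $n\leq i+3$. Put $\beta:=b_n(k)$. \medskip

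  \noindent
  $\bullet$ \textbf{Part 1:} \textit{The positions below $\beta$.}

  Cut $[0,\beta)$ at those boundaries $b_m$, $m\geq n$, that are equal at the two times. There are at most $L$ pieces. All of them are blocks common to both times, with at most one exception. The exception has the form $[b_{m+1},b_{m-1})$, where $m>n$ and $b_m(j)\neq b_m(k)$.

  We determine $a$ and $a'$ on these pieces from left to right. On each piece $x'=s-x$, and $y,y'$ are given by \eqref{curve}, so the only unknown is $x$. The terms of \eqref{curve} that refer to earlier pieces are known.

  On a common block $I$, both summands use the same field and the same invertible map $\Lambda$. The condition $y_I+y'_I=c_I$ therefore prescribes the value of $x_I^2/\mu+(s_I-x_I)^2/\mu'$. By the Parabola lemma there are at most two solutions.

  The exceptional piece gives a configuration of level $m-1\leq L$ in case (a). There the condition $y+y'=c$ reads $H(x)+\ell(x)=0$, with $H$ the leading system and $\ell$ affine. By Lemma \ref{fund}, B\'ezout's bound and \eqref{Nbound}, it has at most $\exp(O(\rho_L^4))$ solutions. \medskip

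  \noindent
  $\bullet$ \textbf{Part 2:} \textit{The positions from $\beta$ onward.}

  If $i=0$, then $k-\beta\leq\frac32u_3$, and there are $O(1)$ ways to complete $a$.

  If $i\geq1$, we have a configuration of level $i$ in case (b). Let $e$, $U$ and $J$ be as in \eqref{UJ}. By \eqref{bi}, every $j$ consistent with our data satisfies $j<e+2u_i$. So $a'$ vanishes from position $e+2u_i$ onward, and there $a$ agrees with $f$.

  Take $x_U$ as the unknown, and consider the equations $y_J+y'_J=c_J$. The vector $y_J$ is given by \eqref{curve} in terms of $x_U$ and known quantities. On $[\beta,e)$, the vector $y'$ is given by \eqref{curve} in terms of $x'=s-x$ and known quantities. On the rest of $J$ it is zero. So the equations again read $H(x_U)+\ell(x_U)=0$, with $H$ the leading system and $\ell$ affine. They have at most $\exp(O(\rho_L^4))$ solutions.

  Each solution determines all of $x$. It then determines $y$ below $b_i(k)$, by \eqref{curve}. From $b_i(k)\geq e+2u_i$ onward, $y$ agrees with $c$. Thus $a$ is determined, and so is $a'=f-a$. \medskip

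  Multiplying these bounds, the number of pairs is at most
  \[ (L+1)\cdot O(\rho_L)\cdot9^L\cdot2^L\cdot\exp(O(\rho_L^4)). \]
  This is $e^{O(L)}$, since $\rho_L^4\ll L^{1/5}$.
 \end{proof}

 We must still prevent a polynomial from being a sum of two elements of much larger degree. This is done by restricting the leading coefficients.

 \begin{lem}\label{marker}
  Let $W:=\{w\in\F_q^{\ell}:w_1\neq0\}$. If $\ell$ is large, there is $T\subseteq W$ such that $0\notin T+T$ and $W\subseteq T+T$.
 \end{lem}
 \begin{proof}
  Put one element of each class $\{v,-v\}\subseteq W$ into $T$, uniformly and independently. Then $0\notin T+T$. Fix $w\in W$. There are at least $q^{\ell-1}-1$ vectors $v\neq w/2$ with $v,w-v\in W$, and for each of them $v$ and $w-v$ lie in different classes. Each class meets at most four of the ordered pairs $(v,w-v)$. So we can select $(q^{\ell-1}-1)/8$ or more pairs, no two of which meet the same class. These lie in $T^2$ independently, each with probability $1/4$. The probability that some $w\in W$ is missed is at most $q^{\ell}(3/4)^{(q^{\ell-1}-1)/8}$, which is less than $1$ for large $\ell$.
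 \end{proof}

\subsection{Proof of the Main Theorem}
 Fix $\ell$ and $T$ as in Lemma \ref{marker}. We may assume that $u_0$ was chosen larger than $\ell$. Let $\A$ consist of all polynomials of degree less than $\ell$, including $0$, together with all $a$ of degree $d\geq\ell$ such that
 \begin{itemize}
  \item $a\in\C_k$, where $k=\lfloor d/2\rfloor+1$;
  \item the $\ell$ leading coefficients of $a$, read from the top, form a vector in $T$.
 \end{itemize}
 \medskip

 \noindent
 $\bullet$ \textbf{Part 1:} \textit{$\A$ is a basis.}

 Polynomials of degree less than $\ell$ are covered trivially. Let $\deg f=d\geq\ell$ and $k=\lfloor d/2\rfloor+1$. Lemma \ref{cover} supplies the coefficients of $a$ and $a'$ at the exponents below $2b_1(k)$. By \eqref{bi},
 \[ 2b_1(k)\leq\max\{0,\ d+2-u_1\}\leq d-\ell+1, \]
 so the top $\ell$ coefficients are still free. Choose them in $T$, with sum equal to the top $\ell$ coefficients of $f$. Choose the intermediate coefficients in any way that gives the right sum. Then $a,a'\in\A$ have degree $d$ and add to $f$. \medskip

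 \noindent
 $\bullet$ \textbf{Part 2:} \textit{The upper bound.}

 Let $a+a'=f$, with $a,a'\in\A$, $\deg a\geq\deg a'$ and $d=\deg f$. There are $O(1)$ such pairs with $\deg a'<\ell$. For the others, $0\notin T+T$ gives $d\leq\deg a<d+\ell$. So $a\in\C_k$ for one of $O(1)$ values $k=d/2+O(1)$, and $a'\in\C_j$ for some $j\leq k$. Proposition \ref{count} and \eqref{Lbound} give, for $d\geq3$,
 \[ r_{\A}(f)\leq\exp\Big(O\Big(\frac{\log d}{\log\log d}\Big)\Big). \]

 \noindent
 $\bullet$ \textbf{Part 3:} \textit{Deciding membership.}

 To test a polynomial of degree $d$ we check at most $3L$ equations \eqref{curve}. So it suffices to compute the fields and maps of levels at most $L$ in time $d^{O(1)}$. The procedure in Lemma \ref{fund} chooses these maps using only polynomials of levels at most $L$. Those involve $d^{o(1)}$ fields, each of degree at most $2u_{L+3}\leq d^{1+o(1)}$ over $\F_q$.

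 For fixed $q$, one can construct irreducible polynomials of given degree \cite{sho90}, and factor polynomials over extensions of $\F_q$ \cite{ber70}, in deterministic polynomial time. This provides the fields, their embeddings and their bases. It also provides a nonsquare in each field: start from $-1$ and extract square roots for as long as possible. Multiplying that nonsquare by a few different squares gives a suitable $\nu$ for the Parabola lemma.

 By \eqref{Nbound}, the generic resultant that we need has $O(\rho_L^{12})$ variables and degree $\exp(O(\rho_L^4))$. Each map has $O(\rho_L^7)$ coordinates. So all the polynomials in Lemma \ref{fund} can be written out, by Macaulay's formula \cite[Chapter 3]{clo05}, with
 \[ \exp(O(\rho_L^{16}))=\exp(O(L^{4/5}))=d^{o(1)} \]
 field operations. For each variable we try values in a fixed order and keep the first that is not forbidden. This takes at most $\exp(O(\rho_L^4))$ trials. The choices made do not depend on $d$, so they define a single set $\A$. \qed

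\section{Further remarks}\label{sec6}

 \begin{rem}
  For an odd prime $p$, reading base-$p$ digits as coefficients identifies $\F_p[t]$ with $\N$ under addition without carries. For that operation, the Main Theorem gives a basis with at most $(\log n)^{O(1/\log\log\log n)}$ representations. The proof does not apply to ordinary addition. It uses the fact that one group of digits is a vector space over several of the fields $K_i$ at once, and carries destroy these structures.
 \end{rem}

 \begin{rem}
  The loss in the Main Theorem is a constant factor for each block. Longer ratios $\rho_i$ mean fewer blocks but larger systems in Step \ref{stepII}, and B\'ezout's bound is exponential in the size of the system. This balance produces the exponent $1/\log\log d$. We do not know whether $r_{\A}$ can be bounded when $q$ is odd, which is the polynomial form of the original Erd\H{o}s--Tur\'an conjecture. Nor do we know whether the theorem extends to bases of order $h\geq3$. For that one would first need a substitute for the Parabola lemma.
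 \end{rem}

\appendix
\section{Even characteristic}\label{appA}
 When $q$ is even, sums are also differences. The argument by which Erd\H{o}s bounded the density of infinite Sidon sequences (cf. Chapter II of Halberstam \& Roth \cite{halberstam83}) then applies to bases. It matters here that $r_{\A}$ counts all pairs, including those of degree larger than $\deg f$.

 \begin{thm}\label{even}
  If $q$ is even, then every basis $\A\subseteq\F_q[t]$ satisfies
  \[ \limsup_{\deg f\to\infty}\frac{r_{\A}(f)}{\deg f}>0. \]
 \end{thm}
 \begin{proof}
  Suppose that $r_{\A}(f)=o(\deg f)$. Let $G_d$ be the group of polynomials of degree less than $d$. Put $N_d:=|\A\cap G_d|$ and $n_d:=N_{d+1}-N_d$. Since $\A$ is a basis, $N_d^2\geq q^d-1$.

  Any single $f$ has at most $N_d$ representations within $G_d$. Using this for the finitely many $f$ of small degree, we get $N_d^2\leq O(N_d)+o(dq^d)$, and so $N_d=o(d^{1/2}q^{d/2})$. In the same way, the number $S$ of pairs $a,a'\in\A\cap G_{2j}$ with $a+a'\in G_j$ satisfies
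  \[ S\leq O(N_{2j})+o(jq^j)=o(jq^j). \]

  On the other hand, $a+a'\in G_j$ exactly when $a$ and $a'$ lie in the same coset of $G_j$. For $d\geq j$, the polynomials of degree $d$ occupy fewer than $q^{d+1-j}$ cosets. Two applications of the Cauchy--Schwarz inequality give
  \[ S\geq\sum_{j\leq d<2j}n_d^2\,q^{j-d-1}\geq\frac{q^{j-1}}{j}\bigg(\sum_{j\leq d<2j}n_d\,q^{-d/2}\bigg)^2. \]
  By partial summation, the last sum is at least
  \[ (\sqrt q-1)\sum_{j<d<2j}N_d\,q^{-d/2}-N_j\,q^{-j/2}\gg j. \]
  Hence $S\gg jq^j$, a contradiction.
 \end{proof}

\end{document}
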